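\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{\mathcal{H}^2}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Hartree--Ohta-Kawasaki beyond the small mass regime]{Existence for Every Mass, Explicit Rigidity and Symmetry Breaking for a Hartree--Ohta-Kawasaki Shape Optimization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, among open subsets of $\R^3$ of volume $m$, the ground state energy of the sum of the Dirichlet integral and the Coulomb form. Optimal sets were known to exist, and to be balls, below an unspecified small mass. We prove that a bounded optimal set exists for every $m$, that balls are the only optimal sets for $m\le1$, and that for $m\ge10$ balls are not optimal and the optimal functions change sign. We also determine the exact order of the second term of the minimal energy as $m\to\infty$, and show that the optimal sets become elongated. The rigidity proof rests on a reverse Riesz inequality, obtained by restricting the Coulomb energy to lines.
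\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foreword}
For $q>0$ and an open set $\Om\subset\R^3$ of finite measure, let
\[
E_q(\Om):=\min\left\{\int_\Om|\nabla u|^2\,dx+\frac q2\int_\Om\int_\Om\frac{u(x)u(y)}{|x-y|}\,dxdy\ :\ u\in H^1_0(\Om),\ \int_\Om u^2\,dx=1\right\}.
\]
Mazzoleni, Moraschi and Ruffini \cite{MMR} introduced the problem
\begin{equation}\label{eq:problem}
e(q):=\inf\big\{E_q(\Om):\ \Om\subset\R^3\text{ open},\ |\Om|=|B_1|\big\}.
\end{equation}
By scaling, it is equivalent to minimizing $E_2$ among sets of volume $m$, where $q=2(m/|B_1|)^{4/3}$.

The main theorem of \cite{MMR} states that, for $q$ small enough, optimal sets exist and are $C^{2,\alpha}$-nearly spherical. Topaloglu \cite{Top} and, independently, Mazzoleni, Moraschi and Ruffini \cite{MMRrigid} then proved that they are balls for $q\le q_0$. These results are perturbative and give no value for $q_0$. Our main result gives an explicit range of rigidity and also treats large masses.

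\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:problem} has an optimal set for every $q>0$. If $\Om$ is any optimal set and $u$ attains $E_q(\Om)$, then $u$ is Lipschitz on $\R^3$, and $\{u\ne0\}$ is a bounded optimal set of finite perimeter which coincides with $\Om$ almost everywhere.
\item[(ii)] If $q\le1/\pi$, in particular if $m\le1$, the optimal sets are exactly the balls of radius one, up to sets of zero capacity.
\item[(iii)] If $q\ge2\pi$, in particular if $m\ge10$, balls are not optimal, and every optimal function of every optimal set changes sign.
\item[(iv)] There are universal constants $c,C>0$ such that, for $q\ge2\pi$ and every optimal set $\Om$,
\[
c\,q^{-1/4}\le e(q)-2\sqrt{2\pi q}\le C\,q^{-1/4},\qquad \diam\Om\ge c\,q^{1/8}.
\]
\end{enumerate}
\end{theorem}

\subsection{Motivation and background}
On nonnegative functions, symmetrization lowers the Dirichlet integral and raises the Coulomb energy. The proofs in \cite{Top,MMRrigid} resolve this competition by combining the near sphericity from \cite{MMR} with a local stability estimate. The first ingredient relies on compactness and on free boundary regularity. We use neither ingredient, and compare the two effects of symmetrization directly.

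The same question arose for Gamow's liquid drop model. There, minimality of the ball for small masses \cite{KM} was made explicit by Chodosh and Ruohoniemi \cite{CR}, and Chodosh and Gianocca \cite{CG} showed that minimizers are balls whenever they exist. For the quartic Hartree energy of \cite{MMuR} balls are not optimal at large charge, and nonexistence is proved for screened Hartree energies in \cite{MMRnon}. Theorem~\ref{thm:main} shows that \eqref{eq:problem} behaves differently from the liquid drop model: minimizers persist after the ball has lost its optimality. It also confirms that optimal functions change sign for large $q$, as predicted in \cite{MMR}.

Two other recent works are close to parts of our argument. Wang and Zhang \cite{WZ} bound the Newtonian energy of a set from below in terms of its torsional rigidity and first eigenvalue, with equality for balls. We need a bound of this kind for functions, where distinct level sets interact. Chen, Chen and Hua \cite{CCH} use anisotropic competitors to disprove the Faber--Krahn inequality at large volume for a different operator, the fractional-logarithmic Laplacian.

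\subsection{Detailed strategy}
The proof has five steps.
\begin{itemize}
\item[1.] We minimize over functions whose support has bounded measure. Since the problem is quadratic, a nonzero weak limit of a suitable minimizing sequence is a minimizer. We then show that the multiplier of the volume constraint is strictly positive. Regularity follows from \cite{BHP,BMPV} and from inward perturbations in the spirit of Bucur \cite{Bucur}.
\item[2.] We prove a lower bound for the Coulomb energy by a local functional, with equality for $(1-|x|^2)_+$. It is the average of an inequality on lines, which we prove by convexity in the mass variable, an idea borrowed from optimal transport \cite{McCann}.
\item[3.] For $q\le1/\pi$ we follow the level set method of Talenti \cite{Talenti} and Chiti \cite{Chiti}. The Coulomb term produces an error of the wrong sign. After reparametrizing the level sets as in Kohler-Jobin's rearrangement \cite{KJ}, point 2 shows that the isoperimetric gain absorbs this error.
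\item[4.] For $q\ge2\pi$, the sharp Nash inequality on planes excludes optimal functions of constant sign. The ball is then excluded by two second variations and, when these are inconclusive, by adding a small ball next to it.
\item[5.] For large $q$ the optimal functions concentrate in frequency near a sphere. The Stein--Tomas theorem and Knapp's example give matching bounds.
\end{itemize}

\begin{remark}
The constants $1/\pi$ and $2\pi$ are not claimed to be sharp. We do not locate the transition between them, and we do not prove smoothness of the free boundary for $q>1/\pi$.
\end{remark}

{\bf Structure of the paper.} Section~\ref{sec:prelim} fixes the notation and states the results we quote. Sections~\ref{sec:existence}--\ref{sec:large} carry out points 1--5 in this order.

\section{Preliminaries}\label{sec:prelim}
Functions are extended by zero outside their domain, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. We set
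\[
\kappa=k^4:=2\pi q,\qquad v_u:=u*\frac1{4\pi|\cdot|},\qquad K(u,w):=\int\nabla u\cdot\nabla w,\qquad N(u,w):=\int w\,v_u,
\]
with $k>0$, and write $K(u)=K(u,u)$, and likewise for other bilinear forms. Thus $-\Delta v_u=u$, the form $N$ is positive definite, and the energy of $u$ is $K(u)+\kappa N(u)$. With the unitary Fourier transform,
\begin{equation}\label{eq:fourier}
K(u)+\kappa N(u)-2k^2\|u\|^2=\int\Big(|\xi|-\frac{k^2}{|\xi|}\Big)^2|\widehat u|^2\,d\xi .
\end{equation}

If $|A|\le|B_R|$, then $v_{\one_A}\le v_{\one_{B_R}}(0)=R^2/2$. So, if $|\{u\neq0\}|\le|B_R|$, the Faber--Krahn inequality, Schur's test and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:basic}
K(u)\ge\frac{\pi^2}{R^2}\|u\|^2,\qquad N(u)\le\frac{R^2}2\|u\|^2,\qquad \|v_u\|_{L^\infty}\le R^{1/2}\|u\|.
\end{equation}
The positive normalized first Dirichlet eigenfunction $\varphi_R$ of $B_R$ satisfies
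\begin{equation}\label{eq:phiR}
K(\varphi_R)=\frac{\pi^2}{R^2},\qquad\Big(\int\varphi_R\Big)^2=\frac{8R^3}\pi,\qquad N(\varphi_R)=\frac{3R^2}{\pi^2},
\end{equation}
the last because $v_{\varphi_R}=\frac{R^2}{\pi^2}\varphi_R+\frac1{4\pi R}\int\varphi_R$ in $B_R$. For a measurable set $A$ of finite measure, the space $H_A:=\{u\in H^1(\R^3):u=0\text{ a.e. outside }A\}$ embeds compactly in $L^2$.

\subsection{Three known results}
Besides classical facts on rearrangements \cite{LiebLoss} and elliptic equations \cite{GT}, we use the following theorems.

\begin{theorem}[\cite{BHP}, {\cite[Section 3]{BMPV}}]\label{thm:lip}
Let $|A|<\infty$, $F\in L^\infty(A)$, and let $u\in H_A$ satisfy $K(u,\psi)=\int F\psi$ for all $\psi\in H_A$. Suppose that $|K(u,\varphi)|\le Cr^{3/2}\|\nabla\varphi\|$ for all $x\in\R^3$, $r\le1$ and $\varphi\in H^1_0(B_r(x))$. Then $u$ is Lipschitz on $\R^3$.
\end{theorem}

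\begin{theorem}[Carlen--Loss \cite{CL}]\label{thm:nash}
Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$. Every $f\in H^1(\R^2)\cap L^1(\R^2)$ satisfies $\|f\|_{L^2}^4\le\frac4{\pi j^2}\|\nabla f\|_{L^2}^2\|f\|_{L^1}^2$.
\end{theorem}

\begin{theorem}[Stein--Tomas \cite{Tomas,Stein}]\label{thm:ST}
There is $C>0$ such that $\|\widehat f\|_{L^2(\partial B_1)}\le C\|f\|_{L^{4/3}(\R^3)}$ for all $f\in L^1(\R^3)\cap L^{4/3}(\R^3)$.
\end{theorem}

\subsection{Radial solutions on the ball}
Every number larger than $2k^2$ can be written uniquely as
\begin{equation}\label{eq:alphabeta}
\alpha^2+\beta^2=2k^2+s^2,\qquad\text{with}\quad\alpha\beta=k^2,\quad\beta>0,\quad s=\alpha-\beta>0 .
\end{equation}

\begin{lemma}\label{le:radial}
The radial solutions $u\in H^1_0(B_1)$ of $-\Delta u+\kappa v_u=(\alpha^2+\beta^2)u$ in $B_1$ are given, for $r=|x|<1$, by
\[
ru=A\alpha^2\sin\alpha r+B\beta^2\sin\beta r,\qquad rv_u=A\sin\alpha r+B\sin\beta r,
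\]
where $A\alpha\cos\alpha+B\beta\cos\beta=A\alpha^2\sin\alpha+B\beta^2\sin\beta=0$. A nonzero one exists if and only if $\alpha\sin\alpha\cos\beta=\beta\sin\beta\cos\alpha$. Moreover
\begin{equation}\label{eq:ballbound}
2k^2<E_q(B_1)<2k^2+(3\pi/2)^2.
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $(\Delta+\alpha^2)(\Delta+\beta^2)v_u=0$ in $B_1$. The two linear conditions express the $C^1$ matching of $v_u$ with a multiple of $1/r$, and $u(1)=0$. The determinant condition is equivalent to
\[
\frac{\sin s}s+\frac{\sin\sqrt{s^2+4k^2}}{\sqrt{s^2+4k^2}}=0 .
\]
The left-hand side is positive near $s=0$ and negative at $s=3\pi/2$. This gives the upper bound in \eqref{eq:ballbound}. The lower bound follows from \eqref{eq:fourier}.
\end{proof}

\section{Existence and regularity for every mass}\label{sec:existence}
Fix $q>0$ and let
\[
\lambda:=\inf\big\{K(u)+\kappa N(u):\ u\in H^1(\R^3),\ \|u\|=1,\ |\{u\ne0\}|\le|B_1|\big\}\le e(q).
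\]
We call a minimizer of this problem a \emph{ground state}. For $\sigma>0$ put
\[
Q_\sigma(u,w):=\sigma^2K(u,w)+\sigma^{-2}\kappa N(u,w)-\lambda\int uw,\qquad Q:=Q_1 .
\]
Testing the definition of $\lambda$ with a multiple of $w(\sigma x)$, we find
\begin{equation}\label{eq:scaling}
0\le Q_\sigma(w)=Q(w)-(1-\sigma^2)\big(K(w)-\sigma^{-2}\kappa N(w)\big)\qquad\text{if }|\{w\ne0\}|\le|B_\sigma| .
\end{equation}
In this section constants may depend on $q$ and on the ground state.

\begin{proposition}\label{prop:exist}
A ground state exists.
\end{proposition}

\begin{proof}
Let $(u_n)$ be a minimizing sequence and $A_n=\{u_n\ne0\}$. We replace $u_n$ by a normalized minimizer of the energy in $H_{A_n}$. Then $K(u_n,\psi)+\kappa N(u_n,\psi)=\lambda_n\int u_n\psi$ for $\psi\in H_{A_n}$, with $\lambda_n\to\lambda$.

The sequence is bounded in $H^1\cap L^{6/5}$, and $\|u_n\|_{L^4}\ge|B_1|^{-1/4}$. By Lions' lemma \cite[Lemma I.1]{Lions}, a bounded sequence in $H^1$ with $\sup_y\int_{B_1(y)}u_n^2\to0$ tends to zero in $L^4$. So, after translations and along a subsequence, $u_n\to u\ne0$ weakly in $H^1$, strongly in $L^2_{\rm loc}$ and almost everywhere. Also $v_{u_n}\rightharpoonup v_u$ in $L^6$, and $|\{u\ne0\}|\le|B_1|$ by Fatou's lemma.

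Take $\psi=\chi u_n$ with $0\le\chi\in C_c^\infty$. By lower semicontinuity,
\[
\int\big(\chi|\nabla u|^2+u\nabla u\cdot\nabla\chi+\kappa\chi uv_u\big)\le\lambda\int\chi u^2 .
\]
Letting $\chi\uparrow1$ with $\|\nabla\chi\|_{L^\infty}\to0$, we see that $u/\|u\|$ is a ground state.
\end{proof}

Let $u$ be any ground state and $\Om=\{u\ne0\}$. Then
\begin{equation}\label{eq:EL}
K(u,\psi)=\int F\psi\quad\text{for all }\psi\in H_\Om,\qquad F:=\lambda u-\kappa v_u .
\end{equation}
The number $d:=K(u)-\kappa N(u)$ plays the role of the multiplier of the volume constraint.

\begin{lemma}\label{le:multiplier}
We have $d>0$ and $|\Om|=|B_1|$. If $r\le1$, $\sigma^3=1+r^3$ and $\varphi\in H^1_0(B_r(x))$, then
\begin{gather}
Q_\sigma(u,\varphi)^2\le\Big(\frac23dr^3+\frac29\lambda r^6\Big)Q_\sigma(\varphi),\label{eq:outward}\\
|Q(u,\varphi)|\le C\big(\sqrt d\,r^{3/2}+r^3\big)\|\nabla\varphi\|.\label{eq:outward2}
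\end{gather}
\end{lemma}

\begin{proof}
For all $\sigma>0$ we have $Q_\sigma(u)=(\sigma^2-1)d+(\sigma-\sigma^{-1})^2\kappa N(u)$. By \eqref{eq:scaling} this is nonnegative for $\sigma\ge1$. Hence $d\ge0$, that is, $\kappa N(u)\le\lambda/2$.

Now let $\sigma^3=1+r^3$, so that $\sigma^2-1\le\frac23r^3$. By \eqref{eq:scaling}, $Q_\sigma$ is nonnegative on the span of $u$ and $\varphi$, and the Cauchy--Schwarz inequality gives \eqref{eq:outward}. Since $Q_\sigma(\varphi)\le C\|\nabla\varphi\|^2$ and $|(Q_\sigma-Q)(u,\varphi)|\le Cr^3\|\nabla\varphi\|$, we get \eqref{eq:outward2}.

Suppose that $d=0$, and fix $\psi\in C_c^\infty(\R^3)$. A partition of unity splits $\psi$ into $O(r^{-3})$ functions $\varphi_i$, each supported in a ball of radius $r$, with $\|\nabla\varphi_i\|=O(r^{1/2})$. By \eqref{eq:outward2}, $Q(u,\psi)=O(r^{1/2})$, and so $Q(u,\psi)=0$. Therefore $\Delta^2u+\lambda\Delta u+\kappa u=0$ in all of $\R^3$. Then $\widehat u$ vanishes outside a null set, which contradicts $\|u\|=1$. Thus $d>0$.

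Finally, $Q_\sigma(u)<0$ for $\sigma<1$ close to $1$. By \eqref{eq:scaling} this forces $|\Om|=|B_1|$.
\end{proof}

\begin{proposition}\label{prop:regular}
Every ground state $u$ is Lipschitz, and $\Om=\{u\ne0\}$ is a bounded open set of finite perimeter. Moreover $E_q(\Om)=e(q)=\lambda$.
\end{proposition}

\begin{proof}
\noindent{\it Step 1: Lipschitz continuity.} Let $u^t=\max\{-t,\min\{u,t\}\}$. Test \eqref{eq:EL} with $\chi u^t/t$, where $0\le\chi\in C_c^\infty$, and let $t\to0$. This gives $-\Delta|u|\le\lambda|u|+\kappa\|v_u\|_{L^\infty}$ in $\R^3$. By the local boundedness of subsolutions \cite[Theorem 8.17]{GT}, $u$ and $F$ are bounded. In view of \eqref{eq:outward2}, Theorem~\ref{thm:lip} applies.

\noindent{\it Step 2: inward perturbations.} We claim that
\begin{equation}\label{eq:inward}
|\Om\cap\{\psi=u\}|\le CK(\psi)\qquad\text{for all }\psi\in H_\Om .
\end{equation}
It is enough to consider small $K(\psi)$. Let $w=u-\psi$ and $|\{w\ne0\}|=|B_R|$. Since $d>0$, there is a fixed $\sigma_0<1$ such that $K(w)-\sigma_0^{-2}\kappa N(w)\ge d/2$. By \eqref{eq:EL}, and \eqref{eq:scaling} with $\sigma=\max\{R,\sigma_0\}$,
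\[
CK(\psi)\ge Q(\psi)=Q(w)\ge\frac d2(1-\sigma^2)\ge c(1-R^3),
\]
which proves the claim.

\noindent{\it Step 3: perimeter.} By \eqref{eq:EL}, $K(u^t)\le Ct$. Then \eqref{eq:inward} gives $|\{0<|u|\le t\}|\le Ct$. By the coarea formula and the Cauchy--Schwarz inequality, $\int_0^tP(\{|u|>s\})\,ds\le Ct$. Letting $t\to0$, lower semicontinuity gives $P(\Om)<\infty$.

\noindent{\it Step 4: boundedness.} Let $V(R)=|\Om\setminus B_R|$. If $|x|\ge R$, the ball of center $x$ and radius $|u(x)|/\mathrm{Lip}(u)$ lies in $\Om$, and at least half of it lies outside $B_R$. So $|u(x)|\le CV(R)^{1/3}$. For $h\le1$, take a cutoff $0\le\chi\le1$ with $\chi=0$ in $B_R$, $\chi=1$ outside $B_{R+h}$ and $|\nabla\chi|\le1/h$. By \eqref{eq:inward} and \eqref{eq:EL},
\[
V(R+h)\le CK(\chi u)=C\int\big(F\chi^2u+u^2|\nabla\chi|^2\big)\le Ch^{-2}V(R)^{4/3}.
\]
Thus $V_n=V(R+2-2^{1-n})$ satisfies $V_{n+1}\le C4^nV_n^{4/3}$. For $R$ large, induction gives $V_n\le64^{-n}V_0$. Hence $V(R+2)=0$, and the open set $\Om$ is bounded.

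Since $u$ is continuous, $u\in H^1_0(\Om)$, and so $e(q)\le E_q(\Om)\le\lambda$.
\end{proof}

\section{A lower bound for the Coulomb energy}\label{sec:lines}
We begin with an inequality on the line, which is an equality for all the parabolas $(h-t^2)_+$ with $h\le1$. It involves the truncated fourth power
\[
L(y):=\max_{0\le Z\le3/2}\,(2Zy^2-Z^2).
\]

\begin{lemma}\label{le:line}
Let $w:\R\to[0,1]$ be Lipschitz with compact support, and let $y=-w'/2$. Then
\[
\frac12\iint|t-t'|\,w(t)w(t')\,dtdt'\ge\int\Big(\frac{17}{18}w^3-\frac73w^2y^2-\frac49wL(y)\Big)dt .
\]
\end{lemma}

\begin{proof}
Let $U(t)=\int_{-\infty}^tw$, and assume $M:=\int w>0$. The left-hand side equals $\int U(M-U)\,dt$. We must therefore show that
\[
\mathcal L:=U(M-U)+\frac73w^2y^2+\frac49wL(y)-\frac{17}{18}w^3
\]
has nonnegative integral over the interval $I=\{0<U<M\}$. If $M^2\ge17/3$ this is immediate, because $L\ge0$ and
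\[
\int U(M-U)\,dt\ge\int U(M-U)U'\,dt=\frac{M^3}6\ge\frac{17}{18}M\ge\frac{17}{18}\int w^3\,dt.
\]

Otherwise $M=\frac43h^{3/2}$ with $h<3/2$. Define $\tau:I\to(-\sqrt h,\sqrt h)$ by $U=\frac M2+h\tau-\frac13\tau^3$, and set
\[
\zeta=h-\tau^2,\qquad z=\tau'=w/\zeta,\qquad Y=z^{1/2}y .
\]
Expanding the product gives $U(M-U)=\zeta^2(\frac49\zeta+\frac13\tau^2)$. Hence, where $w>0$,
\[
\frac{\mathcal L}w=\Big(\frac49\zeta^2+\frac13\zeta\tau^2\Big)\frac1z+\frac73\zeta Y^2+\frac49L(y)-\frac{17}{18}\zeta^2z^2 .
\]
Since $\tau^2<3/2$, we have
\[
Y^2\ge2\tau Y-\tau^2,\qquad L(y)\ge2\tau^2y^2-\tau^4\ge4\tau^3Y-2\tau^4z-\tau^4 .
\]
Taking tangent lines in the variable $z^{5/2}$, we also have
\[
\frac1z\ge\frac75-\frac25z^{5/2},\qquad z\le\frac35+\frac25z^{5/2},\qquad z^2\le\frac15+\frac45z^{5/2}.
\]
Together these give $\mathcal L/w\ge AY-\frac15Bz^{5/2}+R$, where
\begin{gather*}
A=\frac{14}3\zeta\tau+\frac{16}9\tau^3,\qquad B=\frac{14}3\zeta^2+\frac23\zeta\tau^2+\frac{16}9\tau^4,\\
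R=\frac{13}{30}\zeta^2-\frac{28}{15}\zeta\tau^2-\frac{44}{45}\tau^4 .
\end{gather*}
Now $B=\zeta\frac{dA}{d\tau}+\tau A$. Therefore, almost everywhere in $I$,
\begin{equation}\label{eq:calibration}
\mathcal L\ge-\frac15\frac d{dt}\Big(A\zeta^{-1/2}w^{5/2}\Big)+\zeta R\,\tau'.
\end{equation}
This also holds where $w=0$, since there the right-hand side vanishes.

We have $w^2\le2\,\mathrm{Lip}(w)\min\{U,M-U\}\le C\zeta^2$. So $A\zeta^{-1/2}w^{5/2}$ tends to zero at both ends of $I$. The integrals of $\zeta^3$, $\zeta^2\tau^2$ and $\zeta\tau^4$ over $|\tau|<\sqrt h$ are in the ratio $48:8:6$, whence $\int\zeta R\,d\tau=0$. Integrating \eqref{eq:calibration} concludes the proof.
\end{proof}

\begin{proposition}\label{prop:coulomb}
Let $w:\R^3\to[0,1]$ be Lipschitz with compact support, let $p=|\nabla w|/2$, and let $\rho:\R^3\to[0,1]$ be measurable. Then
\[
N(w)\ge\int\left(\frac{17}{18}w^3-\frac79w^2p^2-\frac49w\left[\frac{2\rho^2p^2-\rho^4}5+\Big(1+\frac25\rho^2\Big)(p-\rho)^2\right]\right)dx .
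\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{le:line} on every line of direction $e$, integrate over $e^\perp$, and average over $e\in\partial B_1$. By polar coordinates the left-hand side becomes
\[
\frac1{4\pi}\int_{\R^3}w(x)\int_{\partial B_1}\int_0^\infty t\,w(x+te)\,dt\,d\hc(e)\,dx=N(w).
\]
At a given point, $|y|=pc$ with $c$ uniformly distributed in $[0,1]$. The identity
\[
2y_0^2y^2-y_0^4+2(Z+y_0^2)(y-y_0)^2-(2Zy^2-Z^2)=(2yy_0-Z-y_0^2)^2
\]
shows that $L(y)\le2y_0^2y^2-y_0^4+(3+2y_0^2)(y-y_0)^2$ for all real $y,y_0$. We use this with $y=pc$ and $y_0=\rho c$, and integrate in $c$.
\end{proof}

\section{Rigidity of the ball}\label{sec:rigidity}

\subsection{Sign of the ground states}

\begin{lemma}\label{le:sign}
If $q<2\pi/5$, every ground state has constant sign.
\end{lemma}

\begin{proof}
The assumption means $\kappa<4\pi^2/5$. Suppose that $u=u_+-u_-$ with $u_\pm\ne0$. Let $|\{u_\pm>0\}|=|B_{R_\pm}|$, so that $R_+^3+R_-^3=1$. By \eqref{eq:EL} and \eqref{eq:basic},
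\[
Q(u_\pm)=\kappa N(u_+,u_-)\le\frac\kappa2R_+R_-\|u_+\|\|u_-\| .
\]
On the other hand, $1-R_\pm^2\ge\frac23R_\mp^3$. So \eqref{eq:scaling} with $\sigma=R_\pm$ and \eqref{eq:basic} give
\[
Q(u_\pm)\ge\frac23R_\mp^3R_\pm^{-2}\Big(\pi^2-\frac\kappa2\Big)\|u_\pm\|^2 .
\]
Multiplying the inequalities for the two signs, we get $\frac49(\pi^2-\frac\kappa2)^2\le\frac{\kappa^2}4R_+R_-\le\frac{\kappa^2}4$. Hence $\kappa\ge4\pi^2/5$, a contradiction.
\end{proof}

For the rest of this section $q\le1/\pi$, that is, $\kappa\le2$. We set
\[
\omega:=\sqrt{10.5},\qquad\Psi(x):=\frac{3(\sin x-x\cos x)}{x^3}.
\]
The function $\Psi$ is positive and decreasing on $[0,\omega]$, and $\Psi(0)=1$.

\begin{lemma}\label{le:phi}
There are $\lambda_B\in[\lambda,\omega^2]$ and a radial function $\phi\in H^1_0(B_1)$ such that $-\Delta\phi+\kappa v_\phi=\lambda_B\phi$ in $B_1$ and $r\Psi(\omega r)\le-\phi'(r)\le r$ for $0<r<1$.
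\end{lemma}

\begin{proof}
Let $\beta=k^2/\alpha$. At $\alpha=\pi$ we have $\alpha\tan\alpha<\beta\tan\beta$. At $\alpha=3.21$ we have $\alpha\tan\alpha>0.218$, while $\beta\tan\beta\le\beta^2/(1-\beta^2/2)<0.216$. So Lemma~\ref{le:radial} gives a radial eigenfunction for some $\alpha\in(\pi,3.21)$, with eigenvalue $\lambda\le\lambda_B\le3.21^2+2/3.21^2<\omega^2$.

This eigenfunction is a multiple of $\frac{\sin\alpha r}{\alpha r}+c\,\frac{\sin\beta r}{\beta r}$, and $c>0$ because it vanishes at $r=1$. The derivative of this function is $-\frac r3(\alpha^2\Psi(\alpha r)+c\beta^2\Psi(\beta r))$. It remains to divide by $(\alpha^2+c\beta^2)/3$.
\end{proof}

\subsection{A reverse Riesz inequality}
Let $u\ge0$ be a multiple of a ground state, normalized by $\max u=1$, and let $\Om=\{u>0\}$. Its symmetric decreasing rearrangement $u^*(x)=f(|x|)$ is Lipschitz.

In $\Om$ we have $\Delta^2u+\lambda\Delta u+\kappa u=0$. So $u$ is real analytic there, and since it is nonconstant on each component, its critical set in $\Om$ is negligible. By the coarea formula, $f$ is a decreasing bijection of $[0,1]$ with absolutely continuous inverse. Set
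\[
\Om_r:=\{u>f(r)\},\qquad\rho:=f^{-1}\circ u,
\]
so that $|\Om_r|=|B_r|$. By Sard's theorem and the coarea formula, for almost every $r$ the value $f(r)$ is regular and
\[
\langle h\rangle_r:=\frac{|f'(r)|}{4\pi r^2}\int_{\partial\Om_r}\frac h{|\nabla u|}\,d\hc
\]
is an average, that is, $\langle1\rangle_r=1$. Moreover $\int_\Om h=\int_0^14\pi r^2\langle h\rangle_r\,dr$.

We define
\[
g(r):=\frac1{4\pi r^2}\int_{\Om_r}(\lambda u-\kappa v_u),\qquad g_*(r):=\frac1{4\pi r^2}\int_{B_r}(\lambda u^*-\kappa v_{u^*}).
\]
For almost every $r$, the equation gives $4\pi r^2g=\int_{\partial\Om_r}|\nabla u|\,d\hc$. By the isoperimetric and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:isop}
(4\pi r^2)^2\le\hc(\partial\Om_r)^2\le(4\pi r^2)^2\,g/|f'| .
\end{equation}
We can thus define the \emph{defect} $\theta(r)\in[0,1]$ by
\[
|f'|=(1-\theta)g .
\]
Our goal is to prove that $\theta=0$.

By the Riesz rearrangement inequality,
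\[
\mathcal E(r,s):=N(\one_{B_r},\one_{B_s})-N(\one_{\Om_r},\one_{\Om_s})\ge0 .
\]
Since $u=\int_0^1|f'(s)|\one_{\Om_s}\,ds$, we have
\begin{equation}\label{eq:gg}
4\pi r^2\big(g(r)-g_*(r)\big)=\kappa\int_0^1\mathcal E(r,s)|f'(s)|\,ds\ge0 .
\end{equation}

\begin{lemma}\label{le:g}
For $0<r<1$ we have $\frac13(\lambda-\frac\kappa2)\,r\Psi(\omega r)\le g_*(r)\le g(r)\le\frac13\lambda r$.
\end{lemma}

\begin{proof}
Let $M(r)=\int_0^rs^2f\,ds\le r^3/3$. Since $v_u\ge0$, we have $g\le\lambda M/r^2$. From $N(\one_{B_r},\one_{B_s})\le\frac12|B_r\cap B_s|$ for $r,s\le1$ we get $\int_{B_r}v_{u^*}\le\frac12\int_{B_r}u^*$. Hence $g_*\ge(\lambda-\frac\kappa2)M/r^2$.

It remains to show that $M\ge M_0:=\frac13r^3\Psi(\omega r)$. Let $f_0=\frac{\sin\omega r}{\omega r}$. Then $M_0'=r^2f_0$ and $-f_0'=\omega^2M_0/r^2$, while $-f'\le g\le\omega^2M/r^2$. So $(fM_0-f_0M)'=f'M_0-f_0'M\ge0$, and therefore $(M/M_0)'\ge0$. Finally, $M/M_0\to1$ as $r\to0$.
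\end{proof}

We now give new heights to the level sets of $u$, by setting
\[
W(r):=\int_r^12s(1-\theta(s))\,ds,\qquad w:=W\circ\rho=\int_0^1|W'(r)|\one_{\Om_r}\,dr .
\]

\begin{proposition}\label{prop:riesz}
We have
\[
\int_0^1\!\!\int_0^1\mathcal E(r,s)|W'(r)||W'(s)|\,drds\le\frac{11}9\int_0^14\pi r^4(1-r^2)\Big(1-\frac{r^2}3\Big)\theta(r)\,dr .
\]
\end{proposition}

\begin{proof}
We identify functions of $r$ with radial functions on $B_1$. The left-hand side is then $N(W)-N(w)$.

\noindent{\it Step 1: a lower bound for $N(w)$.} The function $W\circ f^{-1}$ is absolutely continuous. Its derivative at $f(r)$ is $2r/g(r)$, which is bounded by Lemma~\ref{le:g}. So $w$ is Lipschitz, $0\le w\le1$, and $p=|\nabla w|/2$ equals $r|\nabla u|/g(r)$ on almost every $\partial\Om_r$. Consequently
\[
\langle p^2\rangle_r=r^2(1-\theta),\qquad\langle p\rangle_r=r(1-\theta)\frac{\hc(\partial\Om_r)}{4\pi r^2}\ge r(1-\theta),\qquad\langle(p-r)^2\rangle_r\le r^2\theta .
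\]
The average of the square bracket in Proposition~\ref{prop:coulomb} is therefore at most $\frac15r^4+r^2\theta$. Moreover,
\[
\int_0^1r^4W^2(1-\theta)\,dr=-\frac16\int_0^1r^3(W^3)'\,dr=\frac12\int_0^1r^2W^3\,dr .
\]
Using also $W\le1-r^2$, Proposition~\ref{prop:coulomb} gives
\begin{equation}\label{eq:step1}
N(W)-N(w)\le\Phi(W)+\frac49\int_0^14\pi r^4(1-r^2)\theta\,dr,
\end{equation}
where $\Phi(W):=N(W)-\int_{B_1}\big(\frac59W^3-\frac4{45}r^4W\big)dx$.

\noindent{\it Step 2: an upper bound for $\Phi(W)$.} Write $W=W_0-\eta$, with $W_0=1-r^2$ and $\eta=\int_r^12s\theta\,ds$. In $B_1$ we have $v_{W_0}=\frac14-\frac{r^2}6+\frac{r^4}{20}$. This gives $N(W_0)=4\pi\cdot\frac8{315}$ and $\Phi(W_0)=0$. Expanding,
\[
\Phi(W)=\int_{B_1}\Big(\frac76-3r^2+\frac{133}{90}r^4\Big)\eta\,dx+\Big[N(\eta)-\frac59\int_{B_1}(3W_0-\eta)\eta^2\,dx\Big].
\]
For $s\le r\le1$ we have
\[
N(\one_{B_s},\one_{B_r})\le N(\one_{B_s},\one_{B_1})=|B_s|\Big(\frac12-\frac{s^2}{10}\Big)\le|B_s|\Big(1-\frac{3s^2}5\Big)=\int W_0\one_{B_s}\one_{B_r}.
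\]
As $\eta$ is nonnegative and nonincreasing, the layer cake formula gives $N(\eta)\le\int W_0\eta^2$. Since $\eta\le W_0$, the square bracket is nonpositive. By Fubini's theorem, the first term equals
\[
\int_0^14\pi r^4(1-r^2)\Big(\frac79-\frac{19}{45}r^2\Big)\theta\,dr .
\]
We insert this in \eqref{eq:step1} and use $\frac{19}{45}>\frac{11}{27}$.
\end{proof}

\subsection{Comparison with the ball}

\begin{theorem}\label{thm:ball}
If $q\le1/\pi$, then $\{u\ne0\}$ is a ball of radius one for every ground state $u$.
\end{theorem}

\begin{proof}
We keep the notation above. Testing the equation of $\phi$ with $u^*$, we get
\[
\int_0^14\pi r^2\big(|f'|-g_*\big)|\phi'|\,dr=Q(u^*,\phi)=(\lambda_B-\lambda)\int u^*\phi\ge0 .
\]
Now $|f'|-g_*=(1-\theta)(g-g_*)-\theta g_*$. By \eqref{eq:gg} and the upper bounds in Lemmas~\ref{le:phi} and~\ref{le:g},
\begin{align*}
\int_0^14\pi r^2\theta g_*|\phi'|\,dr&\le\kappa\iint\mathcal E(r,s)\,(1-\theta(r))|\phi'(r)|\,(1-\theta(s))g(s)\,drds\\
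&\le\frac{\kappa\lambda}{12}\iint\mathcal E(r,s)|W'(r)||W'(s)|\,drds .
\end{align*}
We apply the lower bounds of the same lemmas on the left, and Proposition~\ref{prop:riesz} on the right. Since $\kappa\le2$ and $\lambda\ge\pi^2$, we obtain
\begin{equation}\label{eq:final}
(1-\pi^{-2})\int_0^1r^4\Psi(\omega r)^2\theta\,dr\le\frac{22}{36}\int_0^1r^4(1-r^2)\Big(1-\frac{r^2}3\Big)\theta\,dr .
\end{equation}

Let $t=r^2\in[0,1]$. The alternating series of $\Psi$ gives
\[
\Psi(\omega r)\ge1-\frac{\omega^2t}{10}+\frac{\omega^4t^2}{280}-\frac{\omega^6t^3}{15120}\ge1-1.05\,t+0.317\,t^2 .
\]
By the inequality of the means, $\sqrt{(1-t)(1-t/3)}\le\frac23(1-t)+\frac38(1-\frac t3)$. Hence
\[
\Psi(\omega r)-\frac56\sqrt{(1-t)(1-t/3)}\ge0.131-0.391\,t+0.317\,t^2>0,
\]
as the discriminant is negative. Since $25(1-\pi^{-2})>22$, inequality \eqref{eq:final} forces $\theta=0$ almost everywhere.

By \eqref{eq:isop} and the equality case of the isoperimetric inequality, $\Om_r$ is a ball of radius $r$ for almost every $r$. The increasing union $\Om$ of these sets is a ball of radius one.
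\end{proof}

\section{Symmetry breaking}\label{sec:breaking}
In this section $q\ge2\pi$, that is, $k^2\ge2\pi$.

\subsection{Change of sign}

\begin{proposition}\label{prop:change}
Every ground state changes sign.
\end{proposition}

\begin{proof}
Suppose that $u\ge0$ is a ground state. Let $\int d\Pi$ denote integration over the planes $\Pi=\{x\cdot e=t\}$, with Lebesgue measure in $t$ and the uniform probability in $e$. The average over $e$ of $\delta((x-y)\cdot e)$ is $1/(2|x-y|)$. Hence
\[
\int\Big(\int_\Pi u\Big)^2d\Pi=2\pi N(u),\qquad\int\!\!\int_\Pi|\nabla_\Pi u|^2\,d\Pi=\frac23K(u),\qquad\int\!\!\int_\Pi u^2\,d\Pi=1 .
\]
Theorem~\ref{thm:nash} on each plane and the Cauchy--Schwarz inequality give $K(u)N(u)\ge3j^2/16$. Thus
\[
\lambda\ge2k^2\sqrt{K(u)N(u)}\ge\tfrac{\sqrt3}2\,jk^2>3.3\,k^2 .
\]

We show that in fact $\lambda<3.3\,k^2$. For $k^2\ge18$ this follows from \eqref{eq:ballbound}. For $2\pi\le k^2\le18$, take two tangent balls of radius $R=2^{-1/3}$, carrying translates of $\varphi_R/\sqrt2$ and $-\varphi_R/\sqrt2$. By \eqref{eq:phiR} and Newton's theorem, this function has $K=\pi^2/R^2$ and $N=2R^2/\pi^2$. So $\lambda/k^2\le z+2/z$ with $z=2^{2/3}\pi^2/k^2$. Since $0.8<z<2.5$, we have $z+2/z<3.3$.
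\end{proof}

\subsection{Non-optimality of the ball}

\begin{theorem}\label{thm:notball}
We have $E_q(B_1)>e(q)$.
\end{theorem}

\begin{proof}
Assume that $E_q(B_1)=\lambda$. Then every optimal function $u$ of $B_1$ is a ground state, and $u\in C^2(\overline{B_1})$ by Schauder theory.

We use Hadamard's formula. Let $D_t$ be smooth domains moving with outer normal velocity $V$, and let $w_t$ be a regular family of functions vanishing on $\partial D_t$. With $v_t$ the potential of $w_t\one_{D_t}$,
\begin{equation}\label{eq:hadamard}
\frac d{dt}Q(w_t\one_{D_t})=2\int_{D_t}(-\Delta w_t+\kappa v_t-\lambda w_t)\,\partial_tw_t\,dx-\int_{\partial D_t}|\nabla w_t|^2V\,d\hc .
\end{equation}

\noindent{\it Step 1: $u$ is radial.} Transporting $u$ by volume preserving deformations, \eqref{eq:hadamard} shows that $|\nabla u|$ equals a constant $\mu$ on $\partial B_1$. Applied to dilations, it gives $2\pi\mu^2=d$, so $\mu>0$ by Lemma~\ref{le:multiplier}. The first eigenspace is spanned by products of a radial function and a spherical harmonic. Each of them has a gradient of constant nonzero length on $\partial B_1$, so only degree zero occurs.

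Write $\lambda=\alpha^2+\beta^2=2k^2+s^2$ as in \eqref{eq:alphabeta}, and put $a=\alpha^2$, $b=\beta^2$. In Lemma~\ref{le:radial}, the number $c=A\alpha\cos\alpha=-B\beta\cos\beta$ satisfies $u'(1)=c(a-b)$. Hence $c\ne0$, and
\[
u=\frac cr\Big(\frac{\alpha\sin\alpha r}{\cos\alpha}-\frac{\beta\sin\beta r}{\cos\beta}\Big),\qquad T:=\alpha\tan\alpha=\beta\tan\beta .
\]
Direct integration gives $1=\|u\|^2=4\pi c^2(T^2+T+\lambda/2)$. Together with the formula for $v_u$ and the equation at $r=1$, this yields
\begin{equation}\label{eq:data}
4\pi\mu^2=\frac{(a-b)^2}{T^2+T+\lambda/2},\qquad\kappa v_u(1)=-Tu'(1),\qquad u''(1)=-(T+2)u'(1).
\end{equation}

\noindent{\it Step 2: second variation.} Let $j_\ell$ be the spherical Bessel functions. For $x\in\{\alpha,\beta\}$ set $p_\ell(x)=x^{\ell+2}j_\ell(x)/\cos x$. Then $p_{\ell+1}=(2\ell+1)p_\ell-x^2p_{\ell-1}$, and
\[
p_0=T,\qquad p_1=T-x^2,\qquad p_2=3T-(3+T)x^2 .
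\]
Fix $\ell\ge2$ and a real normalized spherical harmonic $Y_\ell$ of degree $\ell$. Define
\[
\psi_x(r)=\frac{x^{\ell+2}j_\ell(xr)}{\cos x},\qquad f=p_{\ell-1}(\beta)\psi_\alpha-p_{\ell-1}(\alpha)\psi_\beta,\qquad\varphi=fY_\ell .
\]
We have $\psi_x'(1)+(\ell+1)\psi_x(1)=x^2p_{\ell-1}(x)$. So $h=p_{\ell-1}(\beta)\psi_\alpha/a-p_{\ell-1}(\alpha)\psi_\beta/b$ satisfies $h'(1)+(\ell+1)h(1)=0$, which means that $hY_\ell$ is the potential of $\varphi\one_{B_1}$ in $B_1$. Therefore $\varphi\one_{B_1}$ solves the same equation as $u$ in $B_1$. Moreover
\begin{equation}\label{eq:fdata}
\begin{gathered}
f(1)=p_{\ell-1}(\beta)p_\ell(\alpha)-p_{\ell-1}(\alpha)p_\ell(\beta),\\
f'(1)+(\ell+1)f(1)=(a-b)p_{\ell-1}(\alpha)p_{\ell-1}(\beta).
\end{gathered}
\end{equation}

Extend $u$ and $\varphi$ beyond $B_1$ by their formulas. Let $w_t=u+t\varphi+\tau(t)$, and let $D_t$ be the domain bounded by the zero set of $w_t$ near $\partial B_1$. Since $u'(1)\ne0$ and $Y_\ell$ has zero mean, the implicit function theorem gives constants $\tau(t)=O(t^2)$, smooth in $t$, for which $|D_t|=|B_1|$. At $t=0$ we have $V=-\varphi/u'(1)$.

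The volume integral in \eqref{eq:hadamard} is $o(t)$. Indeed, $w_t\one_{D_t}-(u+t\varphi)\one_{B_1}$ is $O(t^{3/2})$ in $L^2$, so by \eqref{eq:basic} the integrand is $o(t)$ in $D_t\cap B_1$. It is $O(t)$ in the remaining layer, whose volume is $O(t)$. In the boundary integral we may subtract $\mu^2$ from $|\nabla w_t|^2$, since $V$ has zero mean, and
\[
|\nabla w_t|^2-\mu^2=2tu'(1)\big(\partial_r\varphi+u''(1)V\big)+O(t^2)\qquad\text{on }\partial D_t .
\]
By \eqref{eq:data}, the derivative \eqref{eq:hadamard} equals $2tf(1)(f'(1)+(T+2)f(1))+o(t)$. As $Q(w_t\one_{D_t})\ge0=Q(u)$, we conclude that
\begin{equation}\label{eq:stability}
f(1)\big(f'(1)+(T+2)f(1)\big)\ge0 .
\end{equation}

For $\ell=2$, \eqref{eq:fdata} gives $f(1)=-(a-b)T^2$, and \eqref{eq:stability} becomes
\[
T^2\big[(T-a)(T-b)+(1-T)T^2\big]\le0 .
\]
This fails for $T<0$. Hence $T\ge0$.

For $\ell=3$, put $S=3T^2+(\kappa-3\lambda)T+3\kappa$. Then $f(1)=-(a-b)S$ and $p_2(\alpha)p_2(\beta)=(3+T)S-3T^3$. So \eqref{eq:stability} becomes
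\begin{equation}\label{eq:l3}
S(5S-3T^3)\le0 .
\end{equation}

\noindent{\it Step 3: $T$ and $k$ are large.} We have $\tan s=-Ts/(k^2+T^2)\le0$, and $0<s<3\pi/2$ by \eqref{eq:ballbound}. So $\pi/2<s\le\pi$. Since $\tan\beta\ge0$, either $\beta<\pi/2$ or $\beta\ge\pi$.

In the first case $\alpha=\pi+\gamma$ with $0<\gamma<\beta$, because $\tan\alpha=T/\alpha<\tan\beta$. Then $ru$ is a multiple of
\[
\frac{\sin\beta r}{\sin\beta}-\frac{\sin(\alpha r-\pi)}{\sin\gamma}\ \ge\ \frac{\sin\beta r}{\sin\beta}-\frac{\sin\gamma r}{\sin\gamma}\ \ge\ 0\qquad(0<r<1).
\]
The last inequality holds because $x\mapsto\sin(xr)/\sin x$ increases on $(0,\pi)$. This contradicts Proposition~\ref{prop:change}.

Hence $\beta\ge\pi$. Then $\alpha>3\pi/2$ and $\tan\alpha\ge0$, so $\alpha\ge2\pi$. It follows that $3\lambda/\kappa=3/a+3/b<2/5$, and so $S>\frac35\kappa T\ge0$. By \eqref{eq:l3}, $3T^3>3\kappa T$, that is,
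\[
T>k^2=\alpha\beta .
\]
Now $\tan\beta>\alpha\ge2\pi$ gives $\beta>4.5$, and $\tan\alpha>\beta>4.5$ gives $\alpha>7.6$. Thus $k^2>34$ and $\lambda\le2k^2+\pi^2<2.3\,k^2$. Also $|\tan s|\le\pi/T<0.1$, so $s>3$. Since $(a-b)^2\ge4k^2s^2$, \eqref{eq:data} gives
\[
H:=4\pi\mu^2T^2\ge\frac{36\,k^2}{1+2.15/34}>33\,k^2 .
\]

\noindent{\it Step 4: adding a small ball.} Let $r=2/k<0.35$ and $\sigma^3=1+r^3$, so that $\sigma^2<1.03$. Let $\varphi$ now be the translate of $\varphi_r$ to a ball externally tangent to $B_1$. By the mean value property, \eqref{eq:data} and \eqref{eq:phiR},
\[
Q_\sigma(u,\varphi)^2=\sigma^{-4}\frac{T^2\mu^2}{(1+r)^2}\,\frac{8r^3}\pi=\frac{2Hr^3}{\pi^2\sigma^4(1+r)^2}>0.1\,Hr^3 .
\]
On the other hand, using $\lambda>2k^2$, $d=H/(2T^2)$ and $k>5.8$,
\begin{gather*}
Q_\sigma(\varphi)\le k^2\Big(1.03\,\frac{\pi^2}4+\frac{12}{\pi^2}-2\Big)<1.8\,k^2,\\
\frac23dr^3+\frac29\lambda r^6\le\frac{Hr^3}{k^2}\Big(\frac1{3k^2}+\frac{16\cdot2.3}{9\cdot33\,k}\Big)<0.032\,\frac{Hr^3}{k^2}.
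\end{gather*}
These three inequalities contradict \eqref{eq:outward}.
\end{proof}

\section{The large mass regime}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $k^2\ge2\pi$ and $\eps:=\lambda-2k^2$. There are universal $c,C>0$ such that $c/k\le\eps\le C/k$, and $\diam\{u\ne0\}\ge c\sqrt k$ for every ground state $u$.
\end{theorem}

\begin{proof}
By \eqref{eq:ballbound}, it is enough to prove the upper bound for large $k$. Fix a nonzero $\chi\in C_c^\infty(B_1)$ and consider the Knapp-type function
\[
\psi(x)=\chi\big(k^{-1/2}x_1,\,k^{1/4}x_2,\,k^{1/4}x_3\big)\cos(kx_1).
\]
It is supported in an ellipsoid of volume $|B_1|$, and $\|\psi\|^2\to\|\chi\|^2/2$ as $k\to\infty$. By differentiation,
\[
|(\Delta+k^2)\psi|\le Ck^{1/2},\qquad|\nabla(\Delta+k^2)\psi|\le Ck^{3/2}.
\]
In particular $\|\Delta\psi\|\ge ck^2$. Applying \eqref{eq:fourier} to $\Delta\psi$, we get
\[
\eps\le\frac{\|\nabla(\Delta+k^2)\psi\|^2}{\|\Delta\psi\|^2}\le\frac Ck .
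\]

Now let $u$ be a ground state and $G(r)=\int_{\partial B_r}|\widehat u|^2\,d\hc$. Then $\int_0^\infty G=1$, and $\int_0^\infty(r-k)^2G\,dr\le\eps$ by \eqref{eq:fourier}. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\frac12\le2\sqrt{2\eps}\,\sup\big\{G(r):\ r>0,\ |r-k|\le\sqrt{2\eps}\big\}.
\end{equation}
By Theorem~\ref{thm:ST}, scaling and H\"older's inequality, $G(r)\le Cr^{1/2}\|u\|_{L^{4/3}}^2\le Cr^{1/2}$. Thus \eqref{eq:cheb} gives $\eps\ge c/k$.

Finally, translate $u$ so that $u(0)\ne0$. Integrating along rays,
\[
G(r)\le2\|\widehat u\|\,\|\nabla\widehat u\|=2\big\||x|u\big\|\le2\diam\{u\ne0\}.
\]
So \eqref{eq:cheb} gives $\diam\{u\ne0\}\ge c\,\eps^{-1/2}\ge c\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:exist} and~\ref{prop:regular} give an optimal set and the equality $e(q)=\lambda$. Hence every optimal function $u$ of every optimal set $\Om$ is a ground state, and (i) follows from Lemma~\ref{le:multiplier} and Proposition~\ref{prop:regular}.

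If $q\le1/\pi$, then $B=\{u\ne0\}$ is a unit ball by Theorem~\ref{thm:ball}, so unit balls are optimal. The open set $\Om$ coincides with $B$ almost everywhere, hence $\Om\subset B$. Since $u\in H^1_0(\Om)$, the set $B\setminus\Om$ has zero capacity. This proves (ii).

Part (iii) is Proposition~\ref{prop:change} together with Theorem~\ref{thm:notball}. Part (iv) is Theorem~\ref{thm:large}, since $k=(2\pi q)^{1/4}$.
\end{proof}

\end{document}
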